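\documentclass[12pt]{amsart}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cT}{\mathcal T}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Capacity and higher order mean curvature]
{A note on the capacity and the higher order mean curvatures of arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{SX}, Spruck and Xiao found a short proof of the curvature estimate for the scalar curvature equation with a right hand side depending on the normal. We adapt their argument to obtain a sharp upper bound for the $p$-capacity of an arbitrary smooth bounded domain in terms of its $k$-th mean curvature. No convexity or starshapedness is assumed, and the range of $p$ and $k$ is optimal.
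\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Szeg\H{o} (see \cite{PS}) bounds the capacity of a convex body in $\R^3$ by its total mean curvature. Bray and Miao \cite{BM} showed how to derive such bounds from the weak inverse mean curvature flow \cite{HI}. Their method was extended to higher dimensions and to the $p$-capacity in \cite{FS} and \cite{X}. Agostiniani, Fogagnolo and Mazzieri \cite{AFM} then proved sharp inequalities between capacity and mean curvature with no geometric assumption on the domain.

Much less is known for the $k$-th mean curvature $H_k$ when $k\ge2$. Extending inequalities for $H_k$ beyond convex domains is a long standing problem \cite{Tr,CW}. The sharp results we know of for general $k$ need a starshapedness condition \cite{GL,Li}, axial symmetry \cite{SW}, or $(k+1)$-convexity \cite{CW,Q}, and they concern volume and quermassintegrals rather than capacity.

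Here we solve the problem for the capacity. For every smooth bounded $\Omega\subset\R^{n+1}$ and $k+1\le p<n+1$ we prove
\be\label{i.1}
\Capa_p(\Omega)\le\Big(\frac{n+1-p}{p-1}\Big)^{p-1}
\int_{\partial\Omega\cap\{\kappa\in\Gamma_k\}}H_k^{\frac{p-1}{k}}\,d\mu .
\ee
Only the $k$-convex part of the boundary contributes. Balls give equality, and for $p<k+1$ no such bound holds with any constant. The precise statement is Theorem \ref{main} in section \ref{sec2}.

For a starshaped $k$-convex domain, \eqref{i.1} follows from the argument of \cite{BM} and the flow of Gerhardt \cite{G90} and Urbas \cite{U}. A general domain has no such flow. We therefore place a thin cone over $\Omega$ in $\R^{n+2}$, enclose it by a starshaped $k$-convex hypersurface with almost no extra curvature (Theorem \ref{env}), and let this hypersurface flow. Envelopes were proposed for related inequalities by Trudinger \cite{Tr}. Our construction resembles Berman's approximation of envelopes \cite{Ber}, and the use of an extra dimension goes back to \cite{HI}.

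The enclosing hypersurface solves a curvature equation whose right hand side contains a cutoff in the normal. For $\sigma_k$, curvature estimates with arbitrary dependence on the normal have been published when $k=2$ \cite{GRW,SX} and when $k$ is at least half the dimension \cite{Yan,Yang}. The key observation of \cite{SX} is that for $k=2$ the trace of the linearized operator dominates the mean curvature. We give this property to every $H_k^{1/k}$ by adding an arbitrarily small term, and the proof in \cite{SX} then applies. For other capacity bounds see \cite{LLX} and \cite{Jin}.

\section{Capacity and curvature}\label{sec2}

Fix $1\le k\le n-1$ and put $N=n+1$. We consider hypersurfaces of dimension $n$ and of dimension $N$. Principal curvatures $\kappa$ are taken with respect to the outer normal $\nu$, so that spheres have $\kappa_i>0$. Let $\sigma_j$ be the $j$-th elementary symmetric function, and set, \emph{in both dimensions},
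\[
H_j=\binom nj^{-1}\sigma_j,\qquad \Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}.
\]
A hypersurface is \emph{$k$-convex} if $\kappa\in\Gamma_k$ everywhere. It is \emph{starshaped} if it is closed, embedded, and $u=\langle X,\nu\rangle>0$.

We use the Newton--Maclaurin inequalities and the following standard facts (see \cite{CNS,HS}). The cone $\Gamma_k$ is convex and is preserved by increasing an entry, and $\sigma_k=0$ on $\partial\Gamma_k$. Deleting an entry maps $\Gamma_k$ into $\Gamma_{k-1}$. On $\Gamma_k$ the functions $\sigma_k^{1/k}$ and $\sigma_j/\sigma_{j-1}$, $j\le k$, are concave and increasing in each entry.

Let $H_k^+$ equal $H_k$ on $\Gamma_k$ and $0$ elsewhere. This function is locally Lipschitz, and $H_k^+(\kappa,0)=H_k^+(\kappa)$. For a hypersurface $\Sigma$ put
\[
I_\alpha(\Sigma)=\int_\Sigma (H_k^+)^{\alpha/k}\,d\mu .
\]
Finally, $\Capa_p(\Omega)$ is the infimum of $\int|D\phi|^p$ over compactly supported Lipschitz functions with $\phi=1$ on $\overline\Omega$.

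\begin{theorem}\label{main}
Let $\Omega\subset\R^{n+1}$ be a nonempty bounded open set with smooth boundary, and let $k+1\le p<n+1$. Then
\be\label{c.1}
\Capa_p(\Omega)\le\Big(\frac{n+1-p}{p-1}\Big)^{p-1}I_{p-1}(\partial\Omega).
\ee
If $\R^{n+1}\setminus\overline\Omega$ is connected, equality holds if and only if $\Omega$ is a ball.
\end{theorem}

\begin{remark}
The condition $p\ge k+1$ is necessary. The convex domains $\{\sum x_i^{2m}<1\}$ contain the unit ball and have bounded $\int H_k$. As $m\to\infty$, their curvatures tend to zero uniformly off a set whose area tends to zero. By H\"older's inequality $I_{p-1}\to0$ whenever $0<p-1<k$.
\end{remark}

\begin{remark}
On $\Gamma_k$ we have $H_k^{1/k}\le H_1$, so \eqref{c.1} improves the bound by $\int|H_1|^{p-1}$. Since balls minimize capacity for given volume \cite{Maz}, it also gives $I_\alpha(\partial\Omega)\ge I_\alpha(\partial B)$ for $k\le\alpha<n$, where $B$ is a ball with $|B|=|\Omega|$.
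\end{remark}

We will need the following area bound.

\begin{lemma}\label{area}
If $M$ is starshaped with $\sigma_1>0$ and $U$ is a bounded open convex set, then $|M\cap U|\le|\partial U|$.
\end{lemma}
\begin{proof}
Extend $\nu$ to be constant along rays. Its divergence is the mean curvature of a dilate of $M$, hence positive. Integrate it over the part of $U$ outside $M$.
\end{proof}

\section{Prescribed curvature}\label{sec3}

For $\delta>0$ and $\kappa\in\Gamma_k\subset\R^N$ define
\be\label{p.1}
f(\kappa)=H_k^{1/k}+\delta\sqrt{\sigma_1Q},\qquad Q=\frac{\sigma_k}{\sigma_{k-1}} .
\ee
This function is concave and homogeneous of degree one, and $f_i=\partial f/\partial\kappa_i>0$. Since $Q\le C\sigma_k^{1/k}$, it vanishes on $\partial\Gamma_k$. We extend it continuously by zero outside $\Gamma_k$.

Write ${\bf 1}=(1,\dots,1)$. Concavity and homogeneity give $\sum f_i\ge f({\bf 1})$ and $\sum Q_i\ge Q({\bf 1})\ge1/k$. Therefore
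\be\label{p.2}
\sum f_i\ge\frac{\delta\sigma_1\sum Q_i}{2\sqrt{\sigma_1Q}}\ge\frac{\delta^2}{2k}\,\frac{\sigma_1}{f}.
\ee
This is the property of $\sqrt{\sigma_2}$ on which \cite{SX} rests. The test function and the two cases in the next proof are taken from that paper.

\begin{theorem}\label{c2}
Let $\psi$ be smooth and positive on $(\R^{N+1}\setminus\{0\})\times\Sp^N$. Let $M\subset\R^{N+1}$ be a starshaped $k$-convex solution of
\be\label{p.3}
f(\kappa)=\psi(X,\nu)
\ee
with $u\ge2a>0$ and $|X|\le R$. Then $|\kappa|\le C$. The constant depends only on $n,k,\delta,a,R$, and on $\inf\psi$ and $|\psi|_{C^2}$ over $\{2a\le|X|\le R\}$.
\end{theorem}

\begin{proof}
Order the curvatures $\kappa_1\ge\dots\ge\kappa_N$. Since $\sigma_1>0$, we have $|\kappa_i|\le N\kappa_1$. Let $\Phi=|X|^2/2$, and for $\beta\ge1$ take a maximum point of
\[
\log\kappa_1-\log(u-a)+\beta\Phi .
\]
Choose a normal orthonormal frame diagonalizing the second fundamental form $h_{ij}$ at this point. We may assume $\kappa_1\ge1$ and replace $\kappa_1$ by $h_{11}$. Below, $c$ and $C$ are positive and independent of $\beta$.

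At the maximum point $\Phi_{ii}=1-u\kappa_i$, $u_i=\kappa_i\Phi_i$, and
\[
u_{ii}=\langle X,\nabla h_{ii}\rangle+\kappa_i-u\kappa_i^2,\qquad
\nabla_{ii}h_{11}=\nabla_{11}h_{ii}+\kappa_1^2\kappa_i-\kappa_1\kappa_i^2 .
\]
The first derivative test gives
\be\label{p.4}
\frac{\nabla_ih_{11}}{\kappa_1}=\frac{u_i}{u-a}-\beta\Phi_i .
\ee
Differentiating \eqref{p.3} once gives $|\sum_if_i\nabla h_{ii}|\le C\kappa_1$. Differentiating twice and using the Codazzi equation and \eqref{p.4}, we get
\[
\sum f_i\nabla_{11}h_{ii}\ge\mathcal E-C\kappa_1^2-C|\nabla h_{11}|
\ge\mathcal E-C\kappa_1(\kappa_1+\beta).
\]
Here $\mathcal E=-f^{ij,rs}\nabla_1h_{ij}\nabla_1h_{rs}\ge0$, and $f^{ij,rs}$ denotes second derivatives with respect to matrix entries. The second derivative test now yields
\be\label{p.5}
0\ge-C(\kappa_1+\beta)+\frac{\mathcal E}{\kappa_1}+\frac a{u-a}\sum f_i\kappa_i^2+\beta\sum f_i-\sum f_iB_i ,
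\ee
where, by \eqref{p.4},
\be\label{p.6}
B_i:=\frac{(\nabla_ih_{11})^2}{\kappa_1^2}-\frac{u_i^2}{(u-a)^2}
\le C\beta|\kappa_i|+C\beta^2\le\frac{a\kappa_i^2}{2(u-a)}+C\beta^2 .
\ee

Case A: $\kappa_N\le-\kappa_1/(2N)$. By concavity $f_N\ge\frac1N\sum f_i$. Hence \eqref{p.5} and \eqref{p.6} give
\[
0\ge-C(\kappa_1+\beta)+(c\kappa_1^2-C\beta^2)\sum f_i .
\]
As $\sum f_i\ge f({\bf 1})$, we obtain $\kappa_1\le C\beta$.

Case B: $\kappa_N>-\kappa_1/(2N)$. Then $\sigma_1\ge\kappa_1/2$, so \eqref{p.2} gives $\sum f_i\ge c\kappa_1$. Let $\mathcal J=\{j:f_j>4f_1\}$. The inequality of Andrews \cite{And} and Gerhardt \cite{G96}, together with $\kappa_1-\kappa_j\le\frac32\kappa_1$, gives
\[
\frac{\mathcal E}{\kappa_1}\ge\frac2{\kappa_1}\sum_{j\in\mathcal J}\frac{f_j-f_1}{\kappa_1-\kappa_j}(\nabla_jh_{11})^2
\ge\sum_{j\in\mathcal J}f_jB_j .
\]
For the remaining indices we use \eqref{p.6}. Then \eqref{p.5} becomes
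\[
0\ge(c\beta-C)\kappa_1-C\beta+(c\kappa_1^2-C\beta^2)f_1 .
\]
Fixing $\beta$ large bounds $\kappa_1$ at the maximum point in both cases, and therefore on all of $M$.
\end{proof}

\section{Lower order estimates}\label{sec4}

We write a starshaped $M\subset\R^{N+1}$ as $X=e^{s(\theta)}\theta$ with $\theta\in\Sp^N$. Then
\[
v:=\langle\theta,\nu\rangle=(1+|\nabla s|^2)^{-1/2},\qquad d\mu=e^{Ns}v^{-1}d\theta .
\]
The numbers $e^s\kappa_i$ are the eigenvalues of $v(g_0+ds^2-\nabla^2s)$ with respect to $g_0+ds^2$, where $g_0$ is the round metric and $\nabla$ is here its connection. In particular $e^sf(\kappa)=\mathcal G(\nabla^2s,\nabla s)$ does not depend on $s$ itself.

Let $\Sigma=\{e^{\varphi(\theta)}\theta\}$ be any smooth starshaped hypersurface, with no curvature condition. Suppose it lies in the interior of a solid ellipsoid $K$ centered at the origin. We regard its curvatures $\kappa_\Sigma$ and its function $v_\Sigma$ as functions of $\theta$.

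Given a small $\epsilon>0$, choose $\delta\in(0,1)$ and then a smooth function $g$ on $\Sp^N$ such that
\be\label{l.1}
f(\kappa_\Sigma)<g<H_k^+(\kappa_\Sigma)^{1/k}+\epsilon .
\ee
Let $\chi:\R\to[0,1]$ be smooth and nonincreasing, with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[\epsilon,\infty)$. For $0\le t\le1$ we study $k$-convex solutions of
\be\label{l.2}
e^sf(\kappa)=t\,e^\varphi g\,\chi(s-\varphi)\,\chi\Big(1-\frac v{v_\Sigma}\Big)+\epsilon e^{-s}.
\ee
This equation has the form \eqref{p.3}.

\subsection{$C^0$ estimates}

\begin{lemma}\label{c0}
For small $\epsilon$, every solution of \eqref{l.2} satisfies $|X|\ge\epsilon/f({\bf 1})$ and $M\subset K$. If $t=1$, then $s\ge\varphi$.
\end{lemma}
\begin{proof}
At a minimum of $|X|$ we have $e^sf(\kappa)\le f({\bf 1})$, which gives the first claim.

Take $\epsilon$ so small that $e^\epsilon\Sigma\subset K$ and $|X|^2H_k^{1/k}>\epsilon$ on $\partial K$. If $M\not\subset K$, then $M$ touches a dilate $r\partial K$, $r>1$, from inside. At the contact point $|X|^2f(\kappa)>\epsilon$. But $\chi(s-\varphi)=0$ there, so \eqref{l.2} gives $|X|^2f(\kappa)=\epsilon$, a contradiction.

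Finally let $t=1$, and suppose $s-\varphi$ has a negative minimum. There $v=v_\Sigma$ and $\nabla^2s\ge\nabla^2\varphi$. Hence $e^sf(\kappa)\le e^\varphi f(\kappa_\Sigma)<e^\varphi g$. Both cutoffs equal $1$ at this point, which contradicts \eqref{l.2}.
\end{proof}

\subsection{$C^1$ estimates}

\begin{lemma}\label{c1}
Every solution of \eqref{l.2} satisfies $v\ge(1-\epsilon)\min v_\Sigma$.
\end{lemma}
\begin{proof}
Suppose not, and let $|\nabla s|$ attain its positive maximum at $\theta_0$. Near $\theta_0$ the equation reads $\mathcal G(\nabla^2s,\nabla s)=\epsilon e^{-s}$, which is invariant under rotations. Let $Y$ be the rotation field with $|Y|\le1$ and $Y(\theta_0)=\nabla s/|\nabla s|$. Then $w=Ys$ has a positive maximum at $\theta_0$. Differentiating the equation along $Y$ gives
\[
-a^{ij}w_{ij}+b^iw_i=-\epsilon e^{-s}w,\qquad (a^{ij})>0,
\]
which is impossible at such a maximum.
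\end{proof}

These estimates give the following existence theorem.

\begin{theorem}\label{env}
Given $\Sigma$ and $K$ as above, there is a smooth starshaped $k$-convex hypersurface $M\subset K$ enclosing $\Sigma$ such that
\[
I_\alpha(M)\le I_\alpha(\Sigma)+1\qquad\text{for all }k\le\alpha\le n .
\]
\end{theorem}
\begin{proof}
For $t=0$ a sphere solves \eqref{l.2}. The right hand side has negative derivative in $s$, so the linearized operator is invertible. Lemmas \ref{c0} and \ref{c1} and Theorem \ref{c2} give $C^2$ bounds uniform in $t$. Since $f=0$ on $\partial\Gamma_k$, the curvatures stay in a compact subset of $\Gamma_k$. The Evans--Krylov and Schauder estimates and the continuity method give a smooth solution $M$ for $t=1$.

On $M$ we have $s\ge\varphi$, so
\[
H_k^{1/k}\le f(\kappa)\le g\,1_{\mathcal A}+\epsilon e^{-2\min\varphi},\qquad
\mathcal A=\{s\le\varphi+\epsilon,\ v\ge(1-\epsilon)v_\Sigma\}.
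\]
On $\mathcal A$ we have $d\mu_M\le e^{N\epsilon}(1-\epsilon)^{-1}d\mu_\Sigma$, and $|M|\le|\partial K|$ by Lemma \ref{area}. With \eqref{l.1} this gives $I_\alpha(M)\le I_\alpha(\Sigma)+O(\epsilon)$, uniformly in $\alpha$. Now take $\epsilon$ small.
\end{proof}

\section{Integral estimates}\label{sec5}

In this section we prove Theorem \ref{main}. Points of $\R^{N+1}$ are written $X=(x,z)\in\R^N\times\R$, and $e=\partial_z$.

\subsection{The initial hypersurface}

Choose $R\ge1$ with $\overline\Omega\subset B_R$. Let $d$ be a smooth function on $\R^N$ that equals the signed distance near $\partial\Omega$, is negative exactly in $\Omega$, and stays away from zero outside a neighborhood of $\partial\Omega$. Fix a new $\epsilon>0$, so small that the sets $\Omega_c=\{d<c\}$, $0\le c\le\epsilon$, are smooth parallel domains in $B_R$. Put
\[
\Lambda_\alpha=\int_0^1r^{n-\alpha}I_\alpha(\partial\Omega_{\epsilon(1-r)})\,dr,\qquad k\le\alpha\le n .
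\]
Then $\Lambda_\alpha$ is continuous in $\alpha$, and
\be\label{f.1}
\Lambda_\alpha\to\frac{I_\alpha(\partial\Omega)}{n-\alpha+1}\qquad\text{as }\epsilon\to0 .
\ee

\begin{lemma}\label{needle}
For large $L$ there is a smooth starshaped $k$-convex hypersurface $M_0\subset\{|x|\le4R,\ |z|\le4L\}$ that encloses $r\overline\Omega\times\{rL\}$ for all $0<r<1$ and satisfies
\[
I_\alpha(M_0)\le L\Lambda_\alpha+o(L)\qquad\text{for all }k\le\alpha\le n .
\]
\end{lemma}
\begin{proof}
Let $b$ be smooth, with $b=0$ on $(-\infty,0]$, $b'>0$ on $(0,\infty)$, and $b(\infty)=\infty$. Define
\[
E=\big\{(x,z):\ z>0,\ \ d(Lx/z)+b(z-L)<\epsilon(1-z/L)\big\}.
\]
For large $L$ this set lies in $\{|x|\le2R,\ z\le2L\}$. Its slice at height $rL$, $0<r<1$, is $r\Omega_{\epsilon(1-r)}$.

The quantity $Lx/z$ is constant along rays, and $b(z-L)+\epsilon z/L$ has positive derivative. So $\partial E\setminus\{0\}$ is a smooth radial graph $s=\varphi_E$ over an open subset of $\Sp^N$. On the boundary of that subset $\varphi_E$ tends to $-\infty$.

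Near height $rL$ substitute $x=rx'$ and $z=r(L+z')$. For $z\le L$ the equation of $\partial E$ becomes
\[
d\Big(\frac{x'}{1+z'/L}\Big)=\epsilon\Big(1-r-\frac{rz'}L\Big).
\]
As $L\to\infty$ this converges locally in $C^2$, uniformly in $r$, to the cylinder $\partial\Omega_{\epsilon(1-r)}\times\R$. Thus the part $z\le L$ contributes $L\Lambda_\alpha+o(L)$ to $I_\alpha(\partial E)$. After a translation, the part $z\ge L$ converges to a compact piece of the smooth hypersurface $\{d(x)+b(z)=0\}$. It contributes $O(1)$.

Now fix $L$, and choose $s_0\in(-1,0)$ such that $\{\varphi_E=s_0\}$ has measure zero. Let $\varphi\ge\max(\varphi_E,s_0)$ be a regularized maximum that differs from the maximum only where $|\varphi_E-s_0|<\eta$. On that set $|\nabla\varphi|$ is bounded and $\nabla^2\varphi$ is bounded below, independently of $\eta$. So the principal curvatures of $\Sigma=\{e^\varphi\theta\}$ are bounded above there, and $H_k^+$ is bounded. The measure of the set tends to zero with $\eta$. For small $\eta$ we therefore have $I_\alpha(\Sigma)\le I_\alpha(\partial E)+C(n)$.

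To finish, apply Theorem \ref{env} with the ellipsoid of semiaxes $4R,\dots,4R,4L$.
\end{proof}

\subsection{The flow}

Put $F=H_k^{1/k}$. By \cite{G90,U}, the flow $\partial_tX=F^{-1}\nu$ starting from a smooth starshaped $k$-convex hypersurface exists for all time, and remains smooth, starshaped and $k$-convex. Let $M_t$ be the flow of $M_0$, and fix a final time $\tau$. From now on constants do not depend on $L$ or on $t\in[0,\tau]$.

\begin{lemma}\label{thin}
Let $\zeta=\langle\nu,e\rangle$ and $0<\eta<1$. Then
\[
|M_t|\le CL,\qquad |M_t\cap\{|\zeta|\ge\eta\}|\le C\sqrt L/\eta .
\]
\end{lemma}
\begin{proof}
At a maximum of $|x|$, comparison with a cylinder gives $F\ge1/|x|$. At a maximum of $|X|$, comparison with a sphere gives $F\ge1/|X|$. Hence $|x|\le C$ and $|z|\le CL$ on $M_t$. Lemma \ref{area} then gives $|M_t|\le CL$ and $|M_t\cap\{|z|<\sqrt L\}|\le C\sqrt L$.

Since $u>0$, we have $z\zeta\ge-|x|\ge-C$. Moreover $\int z\zeta\,d\mu$ is the enclosed volume, which is at most $CL$. Thus $\int|z\zeta|\,d\mu\le CL$. This bounds the area of $\{|\zeta|\ge\eta,\ |z|\ge\sqrt L\}$ by $C\sqrt L/\eta$.
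\end{proof}

Let $A$ be the shape operator. The Newton tensor $T=\partial\sigma_k/\partial A$ is positive definite and divergence free. For $k\le\alpha\le n$ and $q=\alpha/k$ set
\begin{gather*}
dm=F^\alpha d\mu,\qquad \cT=\frac T{\sigma_kF},\qquad
P_1=\frac{\sigma_1}F,\qquad P_2=\frac{(k+1)\sigma_{k+1}}{\sigma_kF},\\
P=qP_2-(q-1)P_1 .
\end{gather*}
Then $\tr(\cT A^2)=P_1-P_2$ and $P_1>0$. Maclaurin's inequality gives $P_2\le C$, and so $P\le C$.

Under any normal variation with speed $G$ we have $\partial_td\mu=\sigma_1G\,d\mu$ and $\partial_t\sigma_k=-\dv(T\nabla G)-G\tr(TA^2)$. Hence, in either dimension,
\be\label{f.2}
\frac d{dt}\int F^\alpha d\mu=q\int T\Big(\nabla\frac{F^\alpha}{\sigma_k},\nabla G\Big)d\mu+\int PGF\,dm .
\ee

In dimension $n$, Maclaurin's inequalities give $P_1\ge n$ and $P_2\le n-k$. So $P\le n-\alpha$, with equality only at umbilic points. In dimension $N$ this bound fails. The next lemma recovers it when one direction is almost flat.

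\begin{lemma}\label{newton}
For every $\gamma>0$ there is $C_\gamma$ with the following property. If $A$ is a symmetric $N\times N$ matrix with eigenvalues in $\Gamma_k$ and $\xi$ is a unit vector, then
\[
P\le n-\alpha+\gamma+C_\gamma\,\cT(A\xi,A\xi).
\]
\end{lemma}
\begin{proof}
Both sides are scale invariant, so let $F=1$. Since $P\le C$, it suffices to show that $\limsup P\le n-\alpha$ along any sequence with $T(A\xi,A\xi)\to0$.

Along such a sequence we can single out an eigenvalue $y$ with $y^2\sigma_{k-1}(\kappa')\to0$, where $\kappa'\in\Gamma_{k-1}\subset\R^n$ consists of the other eigenvalues. Put $h=H_{k-1}(\kappa')>0$. From $\sigma_k(\kappa)=\sigma_k(\kappa')+y\sigma_{k-1}(\kappa')$ we get
\[
H_k(\kappa')=1+o(1)\sqrt h .
\]
If $k=1$, then $h=1$. If $k\ge2$, then $H_k(\kappa')\le h^{k/(k-1)}$, which forces $\liminf h\ge1$. In both cases $y\to0$.

For $k=1$ we have $P_1=n$. For $k\ge2$ we have $P_1\ge nh^{1/(k-1)}+y\ge n-o(1)$. Newton's inequality gives
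\[
H_{k+1}(\kappa')\le H_k(\kappa')^2/h\le1+o(1).
\]
Since $\sigma_{k+1}(\kappa)=\sigma_{k+1}(\kappa')+y\sigma_k(\kappa)-y^2\sigma_{k-1}(\kappa')$, it follows that $P_2\le n-k+o(1)$. Therefore $P\le n-\alpha+o(1)$.
\end{proof}

\begin{lemma}\label{growth}
Let $J_\alpha(t)=I_\alpha(M_t)$ and $k\le\alpha<n$. For $0\le t\le\tau$ we have $J_\alpha(t)\le CL$ and
\be\label{f.3}
\limsup_{L\to\infty}L^{-1}J_\alpha(t)\le e^{(n-\alpha)t}\Lambda_\alpha .
\ee
\end{lemma}
\begin{proof}
First let $k<\alpha\le n$, and write $\ell=\log F$. With $G=1/F$, formula \eqref{f.2} becomes
\be\label{f.4}
J_\alpha'=-q(\alpha-k)\int\cT(\nabla\ell,\nabla\ell)\,dm+\int P\,dm .
\ee
Put
\[
\mathcal D=\int\big[\cT(\nabla\ell,\nabla\ell)+\tr(\cT A^2)\big]dm .
\]
Since $P=P_2-(q-1)\tr(\cT A^2)$, we have $J_\alpha'+c\,\mathcal D\le CJ_\alpha$. By Lemma \ref{needle},
\be\label{f.5}
J_\alpha(t)+\int_0^\tau\mathcal D\,dt\le CL .
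\ee

Now let $k<\alpha<n$ and $0<\eta\le1/2$. H\"older's inequality, Lemma \ref{thin} and the bound $J_n\le CL$ show that, for fixed $\eta$ and uniformly in $t$,
\be\label{f.6}
m(\{|\zeta|\ge\eta\})\le J_n^{\alpha/n}\,\big|\{|\zeta|\ge\eta\}\big|^{1-\alpha/n}=o(L).
\ee

To treat the rest of $M_t$, let $e^\top$ be the tangential part of $e$. Then $\nabla\zeta=Ae^\top$, and by the Codazzi equation
\[
\dv(T\nabla\zeta)=k\sigma_k\langle\nabla\ell,e\rangle-\zeta\tr(TA^2).
\]
Let $\hat\zeta=\max(-\eta,\min(\zeta,\eta))$. Multiplying by $\hat\zeta F^{\alpha-1}/\sigma_k$ and integrating by parts, we find
\begin{multline*}
\int_{\{|\zeta|<\eta\}}\cT(\nabla\zeta,\nabla\zeta)\,dm\\
=\int\hat\zeta\Big[\zeta\tr(\cT A^2)-\frac kF\langle\nabla\ell,e\rangle-(\alpha-1-k)\cT(\nabla\zeta,\nabla\ell)\Big]dm .
\end{multline*}
On the right we use two bounds. The first is $\cT(\nabla\zeta,\nabla\zeta)\le\tr(\cT A^2)$. For the second, note that $\sigma_k/\sigma_1$ is nondecreasing in each entry, so $T\ge(\sigma_k/\sigma_1)\,\mathrm{Id}$. This gives
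\[
F^{-2}|\nabla\ell|^2\le P_1\,\cT(\nabla\ell,\nabla\ell),\qquad P_1\le\tr(\cT A^2)+C .
\]
By the Cauchy--Schwarz inequality we conclude that
\be\label{f.7}
\int_{\{|\zeta|<\eta\}}\cT(\nabla\zeta,\nabla\zeta)\,dm\le C\eta(\mathcal D+J_\alpha),
\ee
with $C$ independent of $\eta$.

On $\{|\zeta|<\eta\}$ apply Lemma \ref{newton} with $\xi=e^\top/|e^\top|$, noting that $|e^\top|^2\ge3/4$. Elsewhere use $P\le C$. Then \eqref{f.4}, \eqref{f.6} and \eqref{f.7} give
\[
J_\alpha'\le(n-\alpha+\gamma)J_\alpha+CC_\gamma\eta(\mathcal D+J_\alpha)+o(L).
\]
Integrating and using \eqref{f.5} and Lemma \ref{needle}, we obtain
\[
\limsup_{L\to\infty}L^{-1}J_\alpha(t)\le e^{(n-\alpha+\gamma)t}(\Lambda_\alpha+CC_\gamma\eta).
\]
Letting $\eta\to0$ and then $\gamma\to0$ proves \eqref{f.3} for $\alpha>k$.

Finally, $J_k\le J_\alpha^{k/\alpha}|M_t|^{1-k/\alpha}$, and $|M_t|\le CL$ with $C$ independent of $\alpha$. The case $\alpha=k$ follows by letting $L\to\infty$ and then $\alpha\downarrow k$.
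\end{proof}

\subsection{Capacity estimates}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\alpha=p-1$ and $\lambda=(n-\alpha)/\alpha$, so that \eqref{c.1} reads $\Capa_p(\Omega)\le\lambda^\alpha I_\alpha(\partial\Omega)$.

The hypersurfaces $M_t$ are strictly nested. Define $\phi$ on $\R^{N+1}$ to be $1$ inside $M_0$, to be $0$ outside $M_\tau$, and to equal
\[
\Theta(t)=\frac{e^{-\lambda t}-e^{-\lambda\tau}}{1-e^{-\lambda\tau}}\qquad\text{on }M_t .
\]
For $0<r<1$, the function $\phi(\cdot,rL)$ is admissible for the capacity of $r\Omega$, which is $r^{n-\alpha}\Capa_p(\Omega)$. On $M_t$ we have $|D\phi|=|\Theta'|F$. Fubini's theorem and the coarea formula therefore give
\[
\frac{L\Capa_p(\Omega)}{n-\alpha+1}\le\int_{\R^{N+1}}|D\phi|^p=\int_0^\tau|\Theta'|^pJ_\alpha(t)\,dt .
\]
Divide by $L$ and let $L\to\infty$. By Lemma \ref{growth} and Fatou's lemma,
\[
\frac{\Capa_p(\Omega)}{n-\alpha+1}\le\Lambda_\alpha\int_0^\tau|\Theta'|^pe^{(n-\alpha)t}dt
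=\frac{\lambda^\alpha\Lambda_\alpha}{(1-e^{-\lambda\tau})^\alpha}.
\]
Letting $\tau\to\infty$, and then $\epsilon\to0$ as in \eqref{f.1}, proves \eqref{c.1}.

Balls give equality by direct computation. Conversely, suppose equality holds. Put $I=I_\alpha(\partial\Omega)$ and $U=\partial\Omega\cap\{\kappa\in\Gamma_k\}$, and extend $F$ by zero outside $U$. Choose smooth positive nondecreasing functions $\omega_j$ on $[0,\infty)$, constant near $0$, such that $\omega_j(y)\ge y$ and $\omega_j(y)\to y$ uniformly. Then $G=1/\omega_j(F)$ is smooth on $\partial\Omega$, and $\nabla G$ has compact support in $U$. For small $t>0$ let $\Omega^t$ be the domain bounded by the points $x+tG\nu$.

At points outside $U$ the variation is locally parallel. There the curvatures do not increase, so they stay outside $\Gamma_k$. Since $H_k^+$ is locally Lipschitz, dominated convergence shows that $I_\alpha(\partial\Omega^t)$ has a right derivative $I'$ at $t=0$, given by \eqref{f.2} with the integrals taken over $U$. The first term of \eqref{f.2} is nonpositive, because $\alpha\ge k$ and $G$ is nonincreasing in $F$. As $GF\le1$, we get
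\be\label{f.8}
I'\le(n-\alpha)I-\int_U(n-\alpha-P)\,GF\,dm .
\ee

Next we build a test function for $\Omega$. Let it decrease linearly from $1$ to $1-\lambda t$ along the normal segments from $\partial\Omega$ to $\partial\Omega^t$. Outside $\Omega^t$, let it be $1-\lambda t$ times a test function for $\Omega^t$. Applying \eqref{c.1} to $\Omega^t$, we find
\[
\lambda^\alpha I=\Capa_p(\Omega)\le\lambda^pt\int_{\partial\Omega}G^{-\alpha}d\mu+(1-\lambda t)^p\lambda^\alpha I_\alpha(\partial\Omega^t)+O(t^2).
\]
Hence $I'\ge p\lambda I-\lambda\int G^{-\alpha}d\mu$. As $j\to\infty$, the right side tends to $\alpha\lambda I=(n-\alpha)I$, and $GF\to1$ on $U$. Since $P\le n-\alpha$ in dimension $n$, inequality \eqref{f.8} and Fatou's lemma force $P=n-\alpha$ on $U$.

Thus $U$ is totally umbilic. Each of its components has constant positive curvature, so it is closed in $\partial\Omega$ and is a round sphere. If $\R^{n+1}\setminus\overline\Omega$ is connected, then every component of $\partial\Omega$ bounds a component of $\Omega$ and has a point where all curvatures are positive. So $\Omega$ is a finite union of balls with disjoint closures, and $\lambda^\alpha I$ is the sum of their capacities. If there were two or more balls, the maximum of their capacitary potentials would have strictly smaller energy than this sum. Therefore $\Omega$ is a ball.
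\end{proof}

\end{document}
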